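\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\ab}{\bar a}

\title[Inhomogeneous link patterns of quarter-turn symmetric FPLs]{Link patterns of quarter-turn symmetric FPL configurations: all patterns, all sizes, all spectral parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We read a link pattern off a quarter-turn symmetric alternating-sign matrix by reconnecting its osculating paths wherever they touch. In even sizes, an explicit bijection takes the usual link pattern of a fully-packed loop configuration to this one. It extends to all patterns Duchon's bijection for the rarest pattern. We then allow all the spectral parameters of the square ice model to vary, and prove that the partition function, refined by link pattern, is a stationary vector of the inhomogeneous $O(1)$ loop model. The correspondence of Cantini and Sportiello allows one such parameter. As a consequence, the product formulas conjectured by Duchon extend to odd sizes.
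\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distribution of link patterns among fully-packed loop configurations (FPLs) with quarter-turn symmetry. Duchon~\cite{Duc08} conjectured that in size $4n$ it equals the distribution for half-turn symmetric FPLs of size $2n$. He made a parallel conjecture for a nearly symmetric class of size $4n+2$. His main theorem settles one pattern in each size, the rarest, through a bijection with plane partitions.

The total numbers are now known in all sizes~\cite{Kup02,RS06,AD10}. Cantini and Sportiello proved the Razumov--Stroganov conjecture~\cite{RS04,CS11}, and extended it to a family of domains that includes the half-turn and quarter-turn quotients~\cite{CS14}. We therefore regard Duchon's conjectures as known. The paper~\cite{CS14} also puts a spectral parameter on one boundary line, following Di Francesco~\cite{DF04}, and raises the question of how far the correspondence can be deformed. With a parameter on every line, the results we know of are sum rules~\cite{DZ05,DZZ06}, which compare totals rather than individual patterns. Odd sizes lie outside the framework of~\cite{CS14}, since there a quarter turn exchanges the FPL with its complement.

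We go further in three directions. Theorem~\ref{th:bij} extends Duchon's bijection to every link pattern. Theorem~\ref{th:main} is a pattern-by-pattern correspondence with all spectral parameters present. It holds in every size, and Corollary~\ref{cor:count} deduces the product formula for odd sizes. All three results use one statistic, which we call the contact pattern.

Section~\ref{sec:def} contains the definitions and the known results that we use. The new results are stated in Section~\ref{sec:results}. The bijection is built in Section~\ref{sec:bij}, and the inhomogeneous correspondence is proved in Section~\ref{sec:spec}.

\section{Fully-packed loops, link patterns and paths}\label{sec:def}

\subsection{Symmetric FPLs}

An \emph{FPL of size $N$} is a set of edges of the $N\times N$ grid, boundary edges included, that has degree $2$ at all $N^2$ vertices and uses every second boundary edge. The highest edge on the left side is used. FPLs are in bijection with alternating-sign matrices (ASMs). Let $A(N)$, $A_{\HT}(N)$ and $A_{\QT}(N)$ count the ASMs of size $N$ that are unrestricted, half-turn invariant and quarter-turn invariant.

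In size $4n$, a \emph{QTFPL} is an FPL invariant under a quarter turn. There are none in size $4n+2$. Call an edge set \emph{quasi-invariant} if its symmetric difference with its quarter-turn image is the central unit square. A \emph{qQTFPL} is a quasi-invariant FPL that contains the two horizontal sides of that square~\cite{Duc08}. We let $A_{\QT}(4n+2)$ count these.

Throughout, $N\ge4$, $n=\lfloor N/4\rfloor$, and
\[
L=\begin{cases}2n&\text{if }N=4n,\\ 2n+1&\text{otherwise,}\end{cases}
\qquad
K(N)=A\left(\left\lfloor\tfrac{N+1}4\right\rfloor\right)A\left(\left\lfloor\tfrac{N+2}4\right\rfloor\right).
\]
Kuperberg~\cite{Kup02} for $N=4n$, Razumov and Stroganov~\cite{RS06} for odd $N$, and Aval and Duchon~\cite{AD10} for $N=4n+2$ proved that
\begin{equation}\label{eq:total}
A_{\QT}(N)=A_{\HT}(L)\,K(N).
\end{equation}

\subsection{Link patterns}

A \emph{pattern} on $L$ points is a noncrossing pairing, up to isotopy, of points $1,\dots,L$ on the boundary of a punctured disc. If $L$ is odd, one point is joined to the puncture instead of being paired. A \emph{short arc} $(i,i+1)$ is an arc that can be pushed onto the boundary segment from $i$ to $i+1$. Indices are taken modulo $L$. Closed loops are always erased, whether or not they surround the puncture.

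The paths of a half-turn invariant FPL of size $L$, taken modulo rotation, give a pattern on $L$ points. So do those of a QTFPL or qQTFPL of size $2L$. For a qQTFPL, the four paths leaving the central square are regarded as starting at the puncture. In the quarter-turn case we number the endpoints along the top side from left to right. Up to reversing this order, these are the link patterns that~\cite{Duc08} encodes by words.

The Temperley--Lieb generator $e_i$ joins the strands ending at $i$ and $i+1$, and creates a short arc $(i,i+1)$. The rotation $\rho$ sends $i$ to $i+1$. The Markov chain that applies a uniformly random $e_i$ is irreducible~\cite[Section~2.2]{Duc08}; let $\mu_{\HT}$ be its stationary distribution. The half-turn conjecture of de Gier~\cite{deG05}, proved in~\cite{CS14}, says that the number of half-turn invariant FPLs of size $L$ with pattern $w$ is
\begin{equation}\label{eq:HT}
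A_{\HT}(L;w)=A_{\HT}(L)\,\mu_{\HT}(w).
\end{equation}
We use \eqref{eq:total} and \eqref{eq:HT} only in Corollary~\ref{cor:count}.

We next recall the inhomogeneous $O(1)$ loop model~\cite{DZ05,DZZ06}. Put $\gamma=\pi/3$ and
\[
a(u)=\sin(\gamma+u),\quad \ab(u)=\sin(\gamma-u),\quad b(u)=\sin u,\quad c=\sin\gamma .
\]
Note that $a=\ab+b$. Surround a pattern by a closed curve crossing its $L$ strands, and smooth each crossing in one of two ways. The smoothing that turns the inner part of strand $i$ towards strand $i+1$ has weight $\ab(\theta_i-t)$. The other has weight $b(\theta_i-t)$. Summing over the $2^L$ choices defines the \emph{transfer matrix} $T(t;\theta)$, which acts on linear combinations of patterns. It multiplies the sum of the coefficients by
\[
\lambda(t;\theta)=\prod_{i=1}^L a(\theta_i-t).
\]

If $0<\theta_i-t<\gamma$ for all $i$, then $T/\lambda$ is the transition matrix of a Markov chain. Using the first smoothing everywhere gives $\rho$, and changing it at strand $i+1$ alone gives $\rho e_i$. So this chain is irreducible. Its stationary distribution, which does not depend on $t$, is denoted by $\mu_\theta$.

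\subsection{Osculating paths and contact patterns}

Consider a grid with columns $1,\dots,L$, numbered from left to right, and rows numbered upwards as in the table below. Column $i$ has an input edge $S_i$ at the bottom, and row $j$ has an input edge $W_j$ on the left.
\[
\begin{array}{c|c|c|c}
N&\text{rows}&\text{paired indices}&\text{source}\\ \hline
4n&1,\dots,L&1,\dots,L&\text{none}\\
4n+1&2,\dots,L&2,\dots,L&S_1\\
4n+2&1,\dots,L&2,\dots,L&S_1\\
4n+3&0,\dots,L&1,\dots,L&W_0
\end{array}
\]
A \emph{state of size $N$} is a set of \emph{occupied} edges such that:
\begin{itemize}
\item at each vertex, as many of the west and south edges are occupied as of the north and east edges;
\item all edges on the top side are occupied, and all edges on the right side are empty;
\item for a paired index $j$, the edges $W_j$ and $S_j$ are both occupied or both empty;
\item the source is occupied, and $W_1$ is empty when $N=4n+2$.
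\end{itemize}
A vertex is thus empty, crossed straight by one path, the site of a turn of one path, or a \emph{contact} where all four edges are occupied.

States are the usual osculating path form of symmetric ASMs. Declare a vertical edge of an ASM occupied if the entries above it sum to $0$, and a horizontal edge occupied if the entries to its right sum to $1$. Keep the top right quarter, including half of the central column if $N=4n+1$, or half of the central row if $N=4n+3$. The rotation identifies $W_j$ with $S_j$. In odd size the central entry is $1$ or $-1$ respectively, which accounts for the source. This is a bijection from quarter-turn invariant ASMs to states. The case $N=4n+2$ is covered by Theorem~\ref{th:bij}. In all cases there are $A_{\QT}(N)$ states.

Put a puncture next to the bottom left corner and join the source to it. Join each occupied pair $W_j,S_j$ by an arc passing around the puncture, as in Figure~\ref{fig:state}. A contact can be resolved in two ways:
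\begin{itemize}
\item the \emph{avoiding} resolution joins west to north and south to east;
\item the \emph{reconnecting} resolution joins west to south and north to east.
\end{itemize}
Once all contacts are resolved, we have a pattern on the $L$ top edges. The \emph{contact pattern} of a state is the pattern obtained by reconnecting at every contact.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.9]
\foreach \x in {1,2,3}{\draw[gray] (\x,0.4)--(\x,2.6); \node[above] at (\x,2.6) {$\x$};}
\foreach \y in {1,2}{\draw[gray] (0.4,\y)--(3.6,\y);}
\draw[gray,dashed] (0.4,1) .. controls (-0.5,1) and (-0.5,-0.3) .. (0.4,-0.3) .. controls (1.4,-0.3) and (2,-0.3) .. (2,0.4);
\draw[very thick] (0.3,0.3) to[out=0,in=-90] (1,0.6)--(1,1.7) to[out=90,in=0] (0.7,2)--(0.4,2) .. controls (-1.2,2) and (-1.2,-0.8) .. (0.4,-0.8) .. controls (2,-0.8) and (3,-0.8) .. (3,0.4)--(3,2.6);
\draw[very thick] (1,2.6)--(1,2.3) to[out=-90,in=180] (1.3,2)--(2,2)--(2,2.6);
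\fill (0.3,0.3) circle (0.09);
\end{tikzpicture}
\caption{A state of size $5$ with its contact reconnected. Its contact pattern has the short arc $(1,2)$ and joins $3$ to the puncture.}
\label{fig:state}
\end{figure}

\section{The distribution of link patterns}\label{sec:results}

In even size, contact patterns are link patterns of FPLs in another form.

\begin{theorem}\label{th:bij}
Let $N$ be even. For every pattern $w$, there is an explicit bijection between the QTFPLs (if $N=4n$) or qQTFPLs (if $N=4n+2$) of size $N$ with link pattern $w$ and the states of size $N$ with contact pattern $w$.
\end{theorem}

For the rarest pattern the states have no contacts and encode plane partitions, so we recover Duchon's theorem; see Section~\ref{sec:rare}.

Now attach a parameter $\theta_j$ to each index $j$. The vertex in column $i$ and row $j$ has \emph{argument} $u=\gamma+\theta_i-\theta_j$ and the following weight:
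\[
\begin{array}{c|c|c|c|c}
\text{empty}&\text{straight}&\text{turn}&\text{avoiding contact}&\text{reconnecting contact}\\ \hline
a(u)&b(u)&c&\ab(u)&b(u)
\end{array}
\]
Let $Z_N(\theta;w)$ be the sum, over all states and all resolutions of their contacts that give the pattern $w$, of the product of the vertex weights. Put $Z_N(\theta)=\sum_wZ_N(\theta;w)\,w$.

Since $\ab+b=a$, the total $\sum_w Z_N(\theta;w)$ is the ordinary square ice partition function. Up to normalization and notation, it is the one evaluated in~\cite{Kup02,RS06,AD10}; in~\cite{AD10} the two central parameters are to be set equal. At $\theta=0$ the avoiding contacts have weight $0$ and all other weights equal $c$. So $Z_N(0;w)$ counts the states with contact pattern $w$, up to a fixed power of $c$.

\begin{theorem}\label{th:main}
For every $N\ge4$ and all values of $t$ and $\theta$,
\[
T(t;\theta_1,\dots,\theta_L)\,Z_N(\theta)=\lambda(t;\theta_1,\dots,\theta_L)\,Z_N(\theta).
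\]
In particular, if $\theta_1,\dots,\theta_L$ are real and differ pairwise by less than $\pi/3$, then
\[
Z_N(\theta;w)=\mu_\theta(w)\sum_{w'}Z_N(\theta;w')\qquad\text{for every pattern }w.
\]
\end{theorem}

When $N=4n+3$, the extra parameter $\theta_0$ therefore affects only the total.

As an example, take $N=5$, which has three states. Write $b_{ij}=\sin(\gamma+\theta_i-\theta_j)$, and let $w_k$ be the pattern that joins $k$ to the puncture. Then
\[
Z_5(\theta)=c^3\left(b_{21}b_{13}b_{23}\,w_1+b_{21}b_{31}b_{32}\,w_2+b_{12}b_{13}b_{32}\,w_3\right).
\]
The coefficient of $w_2$ collects two terms, through the identity $c\,b_{23}+b_{12}\sin(\theta_3-\theta_1)=b_{21}b_{31}$. One comes from the state without contacts. The other comes from the avoiding resolution of the state in Figure~\ref{fig:state}.

\begin{corollary}\label{cor:count}
For every $N\ge4$ and every pattern $w$, the number of states of size $N$ with contact pattern $w$ is $A_{\HT}(L;w)\,K(N)$.
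\end{corollary}

For even $N$, this and Theorem~\ref{th:bij} give another proof of Duchon's two link pattern conjectures. For odd $N$ the statement is new. The quarter-turn invariant ASMs of sizes $4n+1$ and $4n+3$ with contact pattern $w$ number, respectively,
\[
A_{\HT}(2n+1;w)\,A(n)^2\qquad\text{and}\qquad A_{\HT}(2n+1;w)\,A(n+1)^2 .
\]

\section{A bijection for every link pattern}\label{sec:bij}

\subsection{Peeling a diamond}

Place the vertices of the square lattice at the points with half-integer coordinates. The \emph{level} of $(x,y)$ is $|x|+|y|$. \emph{Layer $\ell$} consists of the edges for which the larger level of an endpoint is $\ell$; thus layer $1$ is the central square. A vertex of level $\ell$ has two \emph{inner} edges in layer $\ell$ and two \emph{outer} edges in layer $\ell+1$.

Let $D_d$ be the union of the first $d$ layers. We consider two families of subsets of $D_d$:
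\begin{itemize}
\item in $\mathcal F_d$, every vertex of level less than $d$ has degree $2$;
\item in $\mathcal P_d$, every vertex of level less than $d$ has as many inner as outer edges.
\end{itemize}
The \emph{terminals} of such a set are its vertices of level $d$ and degree $1$. At each vertex of degree $2$, join the two edges. At each vertex of degree $4$, join the two inner edges, and join the two outer edges. The resulting curves define the \emph{pairing} of the terminals.

We need Wieland's gyration~\cite{Wie00}, with arbitrary boundary conditions as in~\cite{CS11}. The faces centered at the integer points $(i,j)$ with $|i|+|j|\in\{d-1,d-3,\dots\}$ partition the edges of $D_d$. For $F\in\mathcal F_d$, define $G_d(F)$ face by face. If $F$ contains exactly two sides of the face and they are opposite, keep them. Otherwise take the complement in that face.

\begin{lemma}\label{lem:gyr}
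The map $G_d$ is an involution of $\mathcal F_d$. It changes the degree $k$ of a vertex of level $d$ into $2-k$, and it preserves the pairing.
\end{lemma}

\begin{proof}
The rule is an involution in each face. Within a face it changes the degree $k$ of each corner into $2-k$, and it preserves the way the corners of degree $1$ are joined. A vertex of level $d$ lies on one of our faces, and a vertex of smaller level lies on two. This gives the claims about degrees. A path passes from one face to another exactly at the vertices that have degree $1$ in both, so the pairing is unchanged.
\end{proof}

Let $\Phi_1$ be the identity, and for $F\in\mathcal F_d$ put
\[
\Phi_d(F)=(F\setminus D_{d-1})\ \cup\ \Phi_{d-1}\bigl(G_{d-1}(F\cap D_{d-1})\bigr).
\]

\begin{proposition}\label{prop:peel}
The map $\Phi_d$ is a bijection from $\mathcal F_d$ to $\mathcal P_d$ that preserves layer $d$ and the pairing. It commutes with the quarter turn, and $F$ is quasi-invariant if and only if $\Phi_d(F)$ is.
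\end{proposition}

\begin{proof}
We use induction on $d$. Fix a subset $E$ of layer $d$, and let $k(v)$ be the number of its edges at a vertex $v$ of level $d-1$. The completions of $E$ to a member of $\mathcal F_d$ are the members of $\mathcal F_{d-1}$ with degrees $2-k(v)$ at level $d-1$. Its completions to a member of $\mathcal P_d$ are the members of $\mathcal P_{d-1}$ with degrees $k(v)$. By Lemma~\ref{lem:gyr} and induction, $\Phi_{d-1}G_{d-1}$ is a bijection between these two sets and preserves their pairings.

In both $F$ and $\Phi_d(F)$, the two edges of $E$ at $v$ are joined if $k(v)=2$. If $k(v)=1$, the edge of $E$ at $v$ continues according to the inner pairing. So $F$ and $\Phi_d(F)$ have the same pairing.

The construction commutes with the quarter turn. For the last claim, it suffices to show that each involution $G_\ell$ preserves quasi-invariance. A quasi-invariant set contains exactly two opposite sides of the central square. If $\ell$ is odd, the central square is one of the faces, and it is left unchanged.

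If $\ell$ is even, each central edge lies on one of the four adjacent faces. Every central vertex has exactly one outer edge in the set. By the rotation invariance of layer $2$, each of those four faces then contains exactly one of its two sides perpendicular to the central edge. Hence all four faces are complemented, whatever the central edges are. In both cases the remaining faces are treated symmetrically.
\end{proof}

\subsection{From the diamond to the square}

\begin{proof}[Proof of Theorem~\ref{th:bij}]
Here $N=2L$. Place the $N\times N$ grid in the square $Q=\{|x|,|y|<L\}$. Prescribe degree $1$ at the vertices $(x,N-x)$ with $0<x<L$ and at their images under rotation, and degree $0$ at the other vertices of level $N$. Let $\mathcal F^*\subset\mathcal F_N$ and $\mathcal P^*\subset\mathcal P_N$ be the subfamilies with these degrees. Then $\Phi_N$ maps $\mathcal F^*$ onto $\mathcal P^*$.

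Let $P\in\mathcal P^*$. In the first quadrant, $P$ is a union of $L$ edge-disjoint north-east paths from the axes to the terminals. These paths use no vertex with $x>L$. So $P$ does not cross the positive $x$-axis outside $Q$, and the same holds for the other three half-axes. The $L$ paths therefore cross the line $y=L$ through all $L$ edges with $0<x<L$. The abscissas of these edges are those of the terminals, so the paths are vertical from there on. Thus the part of $P$ outside $Q$ is fixed. In the first quadrant of $Q$, the top edges are occupied and the right edges are empty.

Complementing all odd layers is a bijection from $\mathcal P^*$ to $\mathcal F^*$. Hence the members of $\mathcal F^*$ also have a fixed part outside $Q$. The top boundary edge of $Q$ at abscissa $x$ lies in layer $L+|x|+\frac12$. It belongs to this fixed part when that layer is even and $x>0$, or odd and $x<0$. Together with its rotations, this is the alternating boundary condition. Restriction to $Q$ therefore identifies $\mathcal F^*$ with the FPLs of size $N$.

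Above $Q$, the fixed part follows the odd layers in the region $x<0$, and it consists of north-east staircases in the region $x>0$. It thus joins the $L$ endpoints on the top side of $Q$, in order, to the $L$ terminals of the first quadrant. Consequently, the pairing of $F\in\mathcal F^*$ records how the endpoints of the FPL are joined.

Suppose that $N=4n$. The first quadrant of a rotation-invariant $P\in\mathcal P^*$ is a state of size $N$, and each state arises exactly once. The pairing of $P$ is the lift of the contact pattern of this state to the fourfold cover. Proposition~\ref{prop:peel} now gives the bijection.

Suppose that $N=4n+2$. The quasi-invariant sets come in pairs, exchanged by the quarter turn, and $\Phi_N$ maps pairs to pairs. Each pair in $\mathcal F^*$ contains exactly one qQTFPL. Each pair in $\mathcal P^*$ contains exactly one set with $S_1$ occupied and $W_1$ empty, that is, one state. On both sides the pairing is the lift of the pattern, with the four strands that end at the puncture joined two by two. The pairing determines the pattern, and the result follows.
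\end{proof}

\subsection{The rarest pattern}\label{sec:rare}

Let $w_*$ be the pattern whose arcs are all nested around the segment from $L$ to $1$. This is the pattern treated in~\cite{Duc08}. A state without contacts has contact pattern $w_*$. If a state has a contact, take one farthest from the bottom left corner. Its two outgoing paths form a short arc $(i,i+1)$ with $i<L$, so the contact pattern is not $w_*$.

For even $N$, the vertex-disjoint paths of a state with pattern $w_*$ pass through all $L$ vertices of the antidiagonal of the grid, and are vertical after that. Below the antidiagonal they fill a triangle of side $L$, starting at matching positions on its two other sides. These are the usual lozenge paths in a $60^\circ$ sector of the regular hexagon of side $L$, with the two radial sides identified. For odd $L$, the central unit hexagon is removed and the source path starts on its boundary. The states with pattern $w_*$ are therefore the two classes of plane partitions in Duchon's theorem.

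\section{Spectral parameters}\label{sec:spec}

The proof of Theorem~\ref{th:main} uses the Yang--Baxter equation, freezing and interpolation, in the manner of Kuperberg~\cite{Kup02}, while keeping track of the pattern.

\subsection{Crossings}

Build a grid one vertex at a time, starting from its inputs. At each stage there is a sequence of dangling edges, ordered from left to right. Initially these are the $W_j$ from the top down, followed by the $S_i$. We record which dangling edges are occupied, and the pattern formed on the occupied ones.

Adding a vertex of argument $u$ is then a linear operator $R(u)$ on two adjacent dangling edges:
\begin{itemize}
\item if both are empty, it multiplies by $a(u)$;
\item if one is occupied, the strand stays on its side with weight $c$, or changes sides with weight $b(u)$;
\item if both are occupied, it acts as $\ab(u)+b(u)e$, where $e$ is the Temperley--Lieb generator on these two strands.
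\end{itemize}
We write $R_i(u)$ when it acts in positions $i,i+1$. It is invertible for generic $u$, and $R(0)$ is $c$ times the identity.

Give column $i$ the \emph{rapidity} $\theta_i$ and row $j$ the rapidity $\theta_j-\gamma$. Every vertex then obeys one rule: a line of rapidity $\alpha$ that crosses a line of rapidity $\beta$ from the left contributes $R(\beta-\alpha)$. The closed curve of the transfer matrix obeys the same rule, with rapidity $t$ and all edges occupied.

\begin{lemma}\label{lem:YB}
$R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u)$.
\end{lemma}

\begin{proof}
We use two classical solutions of this equation~\cite{Bax82}. One is the six-vertex matrix with weights $\sin(\zeta+u),\sin u,\sin\zeta$, for any $\zeta$. The other is $\sin(\gamma-u)+e_i\sin u$ in the Temperley--Lieb algebra with loop weight $2\cos\gamma=1$.

The number of occupied edges among the three is conserved. If it is $0$ or $1$, we have the first solution with $\zeta=\gamma$. If it is $3$, we have the second. If it is $2$, no vertex is empty, and all matrix entries are polynomials in the single idempotent $e$ acting on the two strands. It suffices to check the cases $e=1$ and $e=0$. These give the first solution with $\zeta=\gamma$ and $\zeta=2\gamma$ respectively, because $\ab(u)=\sin(2\gamma+u)$.
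\end{proof}

Let $s_i$ exchange $\theta_i$ and $\theta_{i+1}$. Let $\iota$ add a first and a last point to a pattern, joined by a short arc from the last to the first. The next two identities are standard~\cite{DZ05,DZZ06}. Here $X$ is any list of parameters.

\begin{lemma}\label{lem:T}
We have
\begin{align}
R_i(\theta_{i+1}-\theta_i)\,T(t;\theta)&=T(t;s_i\theta)\,R_i(\theta_{i+1}-\theta_i),\label{eq:T1}\\
T(t;\varphi,X,\varphi+\gamma)\,\iota&=a(\varphi-t)\,a(\varphi+\gamma-t)\,\iota\,T(t;X).\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
The first identity is Lemma~\ref{lem:YB}. For the second, put $u=\varphi-t$. The closed curve crosses the two ends of the short arc consecutively, with arguments $u+\gamma$ and $u$. Three of the four smoothings give the same diagram, with total weight
\[
\ab(u+\gamma)\bigl(\ab(u)+b(u)\bigr)+b(u+\gamma)b(u)=-b(u)a(u)+a(u)b(u)=0.
\]
The fourth lets the curve pass the short arc, with weight $b(u+\gamma)\ab(u)=a(u)a(u+\gamma)$.
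\end{proof}

\subsection{An auxiliary family of grids}

Let either $r=0$ and $m$ be even, or $r\in\{1,2\}$ and $m$ be odd. Take $m$ columns and $m$ rows with all indices paired, and add $r$ unpaired rows below the others. The lowest added row has a fixed rapidity $\eta$, and its input is the source. If $r=2$, the other added row has rapidity $\eta-\gamma$ and an empty input. As before, top edges are occupied and right edges are empty.

Let $Y_m(\theta_1,\dots,\theta_m)$ be the resulting linear combination of patterns. For $r=0$ it is $Z_{2m}$. For $r=1$ and $\eta=\theta_0-\gamma$ it is $Z_{2m+1}$.

A function has \emph{degree at most $d$} in $\theta_j$ if it is a linear combination of $\exp(\mathrm{i}k\theta_j)$ for $k=-d,-d+2,\dots,d$. Up to a monomial, it is then a polynomial of degree at most $d$ in $\exp(2\mathrm{i}\theta_j)$. So it has at most $d$ zeros modulo $\pi$ unless it vanishes identically.

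\begin{lemma}\label{lem:Y}
The vector $Y_m$ has the following properties.
\begin{enumerate}
\item For $1\le i<m$ it satisfies the \emph{exchange relation}
\begin{equation}\label{eq:ex}
R_i(\theta_{i+1}-\theta_i)\,Y_m(\theta)=a(\theta_{i+1}-\theta_i)\,Y_m(s_i\theta).
\end{equation}
\item It has degree at most $2m-3+r$ in each $\theta_j$.
\item For $m\ge2$ and $X=(\theta_1,\dots,\theta_{m-2})$, there is a scalar function $f$ such that
\[
Y_m(X,\varphi,\varphi+\gamma)=f\cdot R_{m-2}(\theta_{m-2}-\varphi)\cdots R_1(\theta_1-\varphi)\,\iota\,Y_{m-2}(X).
\]
\item If $r=2$, it vanishes when $\theta_m=\eta-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $u=\theta_{i+1}-\theta_i$. Attach $R(u)$ to the tops of columns $i,i+1$, and slide it down through all the rows by Lemma~\ref{lem:YB}. This exchanges the two column rapidities, and the crossing now acts on $S_i,S_{i+1}$.

On the sum of all paired inputs, $R(u)$ has the same effect whether it acts on $S_i,S_{i+1}$ or on $W_{i+1},W_i$. If neither index is occupied this is clear. If one is, it holds because the weights $c$ and $b(u)$ are the same for both sides. If both are, it holds because $e$ can be slid along the two parallel arcs.

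Now slide the crossing through all the columns, which exchanges the two row rapidities. It arrives at two empty edges, where it contributes $a(u)$.

(2) The vertex $(j,j)$ has constant weights. Each of the other $2m-2+r$ vertices of column $j$ and row $j$ has degree $0$ in $\theta_j$ if it is a turn, and degree at most $1$ otherwise. Go down column $j$, along the arc to $W_j$, and along row $j$. The occupation changes exactly at the turns, and it starts occupied and ends empty. The vertex $(j,j)$ is met twice. So the number of turns among the other vertices is odd.

(3) Write vertices as (column, row). The vertex $(m,m-1)$ has argument $2\gamma$, where $a=0$. The vertex $(m-1,m)$ has argument $0$, where $b=0$. Consider a configuration of nonzero weight.

The vertex $(m,m-1)$ is not empty, so its north edge is occupied. At $(m,m)$ the west edge is then empty. The path at $(m-1,m)$ cannot be straight, so it turns from west to north. All vertices to its left are therefore contacts, and $W_m$ is occupied.

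It follows that $S_m$ is occupied, and its path goes straight up column $m$. Below the top row, every vertex of column $m-1$ has empty north and east edges, working downwards, and so is empty. Hence $S_{m-1}$ and $W_{m-1}$ are empty, and the paths in columns $1,\dots,m-2$ cross row $m-1$ straight.

What remains is an arbitrary configuration for $Y_{m-2}(X)$. The arc from $W_m$ to $S_m$ gives $\iota$. The contacts of the top row have arguments $\theta_i-\varphi$ and give the product of crossings. The other forced vertices give $f$.

(4) In column $m$, the lowest vertex has argument $-\gamma$, where $a=0$. So its north edge is occupied. The vertex above it is then straight, with weight $b(0)=0$.
\end{proof}

\subsection{Interpolation}

\begin{proposition}\label{prop:Y}
$T(t;\theta)\,Y_m(\theta)=\lambda(t;\theta)\,Y_m(\theta)$.
\end{proposition}

\begin{proof}
For $m\le1$ there is only one pattern, and the claim is clear. Let $m\ge2$, assume the claim for $m-2$, and fix $t$. Put $V=TY_m-\lambda Y_m$. Its coefficients sum to zero, and it has degree at most $2m-2+r$ in each variable. By \eqref{eq:T1}, it satisfies the exchange relation~\eqref{eq:ex}.

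We will use one consequence of \eqref{eq:ex} repeatedly:
\begin{quote}
$(*)$ if a solution vanishes at $\theta$, and $\theta_{i+1}-\theta_i\not\equiv-\gamma\pmod\pi$, then it vanishes at $s_i\theta$.
\end{quote}

Apply $T$ to the formula of Lemma~\ref{lem:Y}(3), and move it to the right using \eqref{eq:T1} and \eqref{eq:T2}. The induction hypothesis shows that $V=0$ when $\theta_m=\theta_{m-1}+\gamma$. A generic such list can be put in any order by adjacent transpositions that swap each pair at most once, so $(*)$ applies at every step. Thus $V=0$ whenever $\theta_j=\theta_i+\gamma$ with $i\ne j$. If $r=2$, then Lemma~\ref{lem:Y}(4) and $(*)$ also give $V=0$ whenever some $\theta_j$ equals $\eta-\gamma$.

We may therefore divide $V$ by
\[
\prod_{i\ne j}\sin(\theta_j-\theta_i-\gamma),
\]
and for $r=2$ also by $\prod_j\sin(\theta_j-\eta+\gamma)$. Up to monomials, these factors are pairwise nonproportional linear polynomials in the variables $\exp(2\mathrm{i}\theta_j)$. Both products are symmetric. So the quotient $U$ satisfies \eqref{eq:ex}, and its coefficients sum to zero. It has degree at most $\delta$ in each variable, where $\delta=0$ for even $m$ and $\delta=1$ for odd $m$.

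On occupied edges $R_i(\gamma)=c\,e_i$, and $a(\gamma)=c$. Hence \eqref{eq:ex} gives
\begin{equation}\label{eq:short}
U(\theta)=e_iU(s_i\theta)\qquad\text{when }\theta_i=\theta_{i+1}+\gamma .
\end{equation}
At such a point, only patterns with the short arc $(i,i+1)$ occur in $U$.

We claim that $U=0$ when $\theta_1=\theta_2+\gamma$. If $m\le3$, only one pattern has the short arc $(1,2)$, and the claim follows from the zero sum.

For $m\ge4$ we use the wheel condition, as in~\cite{Pas06}. No pattern has both short arcs $(1,2)$ and $(2,3)$. By \eqref{eq:short}, the function
\[
\theta_2\longmapsto U(\theta_2+\gamma,\theta_2,\theta_3,\dots,\theta_m)
\]
therefore vanishes at $\theta_2=\theta_3+\gamma$. By $(*)$, it vanishes at $\theta_2=\theta_j+\gamma$ for every $j\ge3$. For generic $\theta_3,\dots,\theta_m$ this gives $m-2$ distinct zeros. The degree is at most $2\delta$, and $2\delta<m-2$. This proves the claim.

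By $(*)$ once more, $U=0$ when $\theta_1=\theta_j+\gamma$, for any $j\ge2$. These are $m-1>\delta$ zeros in $\theta_1$. Hence $U=0$.
\end{proof}

\subsection{The four classes of sizes}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $N=4n$ and $N=4n+3$, the eigenvector equation is Proposition~\ref{prop:Y}.

Let $N=4n+r$ with $r\in\{1,2\}$. We show that $Z_N(\theta)$ is proportional to $Y_L(\theta)$ with $\eta=\theta_1$. A similar specialization appears, for total partition functions, in~\cite{RS06}. Consider the grid of $Y_L(\theta_2,\dots,\theta_L,\theta_1)$ with this value of $\eta$, and take $\theta$ generic.

The bottom right vertex has argument $0$, so it is $c$ times the identity. It connects the input of the last column to an empty right edge, so that input is empty. The paired input of the top row is then empty too. All paths cross the top row straight, and we may remove that row at the cost of a nonzero scalar.

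The same identity vertex connects the lowest row to the last column. Together they form one line of rapidity $\theta_1$, whose input is the source. This line first crosses the other $L-1$ columns, and is then crossed by the remaining rows. Use Lemma~\ref{lem:YB} to slide its crossings with the columns up through those rows. The line becomes the first column, and the grid becomes that of $Z_N(\theta)$. When $r=2$, the second added row has rapidity $\theta_1-\gamma$ and becomes row~$1$. We obtain
\[
Y_L(\theta_2,\dots,\theta_L,\theta_1)=g\cdot R_{L-1}(\theta_L-\theta_1)\cdots R_1(\theta_2-\theta_1)\,Z_N(\theta)
\]
with a nonzero scalar $g$.

By \eqref{eq:ex}, the left side is also a nonzero multiple of the same invertible product applied to $Y_L(\theta)$. So $Z_N(\theta)$ is a multiple of $Y_L(\theta)$, and Proposition~\ref{prop:Y} gives the eigenvector equation for generic $\theta$. It holds for all $\theta$ by continuity.

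For the last assertion, choose $t$ with $0<\theta_i-t<\gamma$ for all $1\le i\le L$. The fixed vectors of the irreducible chain $T/\lambda$ are the multiples of $\mu_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Take $\theta=0$ and put $p=b(-t)/a(-t)$. Each crossing of the transfer matrix independently receives the second smoothing with probability $p$. So, as $t\to0$,
\[
T/\lambda=\rho+p\,\rho\sum_{i=1}^L(e_i-1)+O(p^2).
\]
The vector $Z_N(0)$ is fixed for all $t$, and therefore $\sum_i(e_i-1)Z_N(0)=0$. The contact pattern of a uniformly random state thus has distribution $\mu_{\HT}$. There are $A_{\QT}(N)$ states, and \eqref{eq:total} and \eqref{eq:HT} finish the proof.
\end{proof}

\section{Further comments}

Encoding ASMs by osculating paths is classical; see~\cite{Beh08} and its references. Attaching a generator of an algebra to each doubly occupied vertex is familiar from bumpless pipe dreams~\cite{Wei21}, where the algebra is the $0$-Hecke algebra. We have not found the Temperley--Lieb version, or its relation to FPL link patterns, in the literature. Proposition~\ref{prop:peel} uses no symmetry and no particular boundary condition, so it may be useful for other domains.

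The weight $\ab(u)=\sin(\theta_j-\theta_i)$ of an avoiding contact can be negative. For general $\theta$, Theorem~\ref{th:main} is therefore an identity between weighted sums, and not a sampling procedure. With a single nonzero parameter it describes the same stationary vector as the theorem of~\cite{CS14}, through a different statistic. In odd size, the pattern is read from the osculating paths, and we do not know how to read it from the paths of the FPL.

One natural strengthening of Theorem~\ref{th:bij} is not obtained here. It would be a pattern-preserving bijection between QTFPLs of size $4n$ and pairs consisting of a half-turn invariant FPL of size $2n$ and a state without contacts. Our proof of the corresponding equality of numbers goes through interpolation, and does not provide such a map.

\end{document}
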